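\documentclass[10pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\def\cFrac#1#2{%
  \begin{array}{@{}c@{}}\multicolumn{1}{c|}{#1}\\%
  \hline\multicolumn{1}{|c}{#2}\end{array}\;}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}

\title[Gaps in Hankel continued fractions]{Gaps in the Hankel continued fractions of trigonometric and elliptic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
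Some Hankel determinants of the Euler numbers vanish, and Han located the zeros by means of explicit Hankel continued fractions. Such formulas are rare, and none is known for $\sec(x)$. We control the zeros without a formula. For every irrational power series $f$ in the field $\CC(x,e^x,\sin x,\cos x)$ we prove that
$\ord(Qf-P)\le \deg P+\deg Q+C$, with $C$ independent of the nonzero polynomials $P$ and $Q$. This is Roth's theorem with $\varepsilon=0$, on the whole Pad\'e table. It implies that the runs of vanishing Hankel determinants are bounded, uniformly in the shift. The proof is $2$-adic. It applies to all quotients of moment generating functions of $2$-adic measures, and hence to elliptic functions that are not supersingular at $2$. For $f\in\CC(x,e^x)$ we also show that, in each parity class, either all large Hankel determinants vanish or only $O(N^{1-\delta})$ of the first $N$ do. Finally, we treat the ordinary generating functions and prove an optimal multiplicity estimate.
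\end{abstract}

\maketitle

\section{Introduction}
For a power series $f(x)=c_0+c_1x+c_2x^2+\cdots$ and a \emph{shift} $m\geq 0$, the \emph{Hankel determinants} are
\begin{equation*}
H^{(m)}_n(f)=\det(c_{m+i+j})_{0\le i,j\le n-1},\qquad H^{(m)}_0(f)=1 .
\end{equation*}
We omit $m$ when it is zero. A \emph{gap} is a maximal run of consecutive zeros in one of the sequences $(H_n^{(m)}(f))_{n\ge0}$. The Euler numbers, given by
\begin{equation*}
\tan(x)+\sec(x)=\sum_{n\ge0}E_n\frac{x^n}{n!},
\end{equation*}
provide a natural example. Han \cite{Han2020} found the Hankel continued fraction of $\sum E_nx^n$ and deduced that its determinant $H_n$ vanishes exactly for $n\equiv2\pmod 4$. He also expanded twenty-four related ordinary and exponential generating functions. In none of his evaluations do two consecutive determinants vanish.

These facts are read off from product formulas, and product formulas are exceptional. Han points out that no continued fraction is known for $\sec(x)$, although it is the difference of two series on his list, and that there is no rule for adding continued fractions \cite[Remarks 3 and 4]{Han2020}. We ask what remains true for the whole field generated by such series. Are the gaps still bounded? Do the zeros still follow a periodic pattern?

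The first question is a classical one in Diophantine approximation. Write $\ord$ for the order of vanishing at $x=0$. A Laurent series $f$ is called \emph{almost normal} if there is a constant $C$ such that
\begin{equation}\label{eq:normal}
\ord(Qf-P)\le m+n+C
\end{equation}
for all $m,n\ge0$ and all polynomials $P$ and $Q\ne0$ with $\deg P\le m$, $\deg Q\le n$. For a power series, linear algebra always gives the order $m+n+1$, so \eqref{eq:normal} is best possible up to the constant. It implies that no gap of $f$, at any shift, is longer than $C$ (Lemma \ref{lem:gap}).

For irrational solutions of linear differential equations, Kolchin's problem \cite{Kolchin} asks for the analog of Roth's theorem, that is, the bound $(2+\varepsilon)n+C_\varepsilon$ when $m=n$. It was solved by D.~V. and G.~V. Chudnovsky \cite{CC1983} and by Osgood \cite{Osgood}. The Chudnovskys \cite{CC1984} conjectured that $\varepsilon$ can be removed. Kolchin's Wronskian argument removes it for solutions of Riccati equations, a class that contains the exponential generating functions expanded in \cite{Han2020}. But this class is not closed under addition or multiplication. Our main result removes $\varepsilon$ for entire fields of functions.

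\begin{Theorem}\label{th:main}
Let $f$ be a Laurent series which is not a rational function. Then $f$ is almost normal in each of the following cases.
\begin{itemize}
\item[(a)] $f\in\CC(x,e^{\lambda_1x},\dots,e^{\lambda_sx})$, where the $\lambda_i$ lie in a number field having a prime ideal of norm $2$. This includes every $f\in\CC(x,e^x,\sin x,\cos x)$.
\item[(b)] $f=F(x,e^x-1)/G(x,e^x-1)$, where $F(x,t)$ and $G(x,t)$ are arbitrary elements of $\ZZ[[t]][x]$ and the denominator is nonzero.
\item[(c)] $f\in\CC(x,\wp(x),\wp'(x))$, where the invariant $j$ of the Weierstrass function $\wp$ is transcendental, or is algebraic with $|j|_v\ge1$ at some place $v$ above $2$.
\end{itemize}
\end{Theorem}

No differential equation and no convergence is assumed in (b). The constant is computable in concrete cases, and sometimes it leaves no room for any zero.

\begin{Theorem}\label{th:nozero}
Let $F(t)\in\ZZ[[t]]$ have an odd coefficient of $t$. Then
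$H_n^{(m)}(F(e^x-1))\ne0$ for all $m\ge1$ and $n\ge0$.
\end{Theorem}

The next theorem answers the second question for exponential generating functions, up to a thin set of indices. No period larger than $2$ can occur.

\begin{Theorem}\label{th:parity}
There is an absolute constant $\delta>0$ with the following property. Let $f\in\CC(x,e^{\lambda x})$ be a power series which is not a rational function. In each of the two parity classes, either $H_n(f)=0$ for all large $n$, or $H_n(f)=0$ for only $O(N^{1-\delta})$ indices $n\le N$. The second alternative holds in at least one class.
\end{Theorem}

For ordinary generating functions we obtain bounded gaps as well, by a simpler argument.

\begin{Theorem}\label{th:ogf}
Suppose that
\begin{equation*}
\sum_{k\ge0}a_k\frac{x^k}{k!}=\sum_{l=0}^{b}x^lR_l(e^{ix}),\qquad R_l\in\CC(u).
\end{equation*}
Assume that all poles of the $R_l$ in $\CC^\times$ lie on the unit circle, and that there is at least one. Then the gaps of $\sum a_kx^k$ are bounded, uniformly in the shift.
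\end{Theorem}

Theorems \ref{th:main} and \ref{th:nozero} are proved in Section \ref{sec:proofs}, using the $p$-adic model set up in Section \ref{sec:padic}. The three cases of Theorem \ref{th:main} come from a single statement about $2$-adic measures, Theorem \ref{th:measure}. Sections \ref{sec:ogf} and \ref{sec:egf} contain the proofs of Theorems \ref{th:ogf} and \ref{th:parity}. In the last section the other primes are used to bound $\ord P(x,f(x))$. Table \ref{tab:1} lists some examples; there $r$ is a positive integer.

\begin{table}[ht]
\caption{Gaps of some exponential generating functions}\label{tab:1}
$\begin{array}{|c|c|c|}
\hline
\text{Numbers}&\text{Series}&\text{Length of the gaps}\\
\hline
\text{Euler, of order }r&(\tan x+\sec x)^r,\ \sec^r x&\text{bounded}\\
\text{Bernoulli, of order }r&(x/(e^x-1))^r&\text{bounded}\\
\text{Springer}&1/(\cos x-\sin x)&\text{at most }2\\
\text{Fubini, of odd order }r&(2-e^x)^{-r}&\text{no gap for }m\ge1\\
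\text{Kontsevich--Zagier}&\sum_n\prod_{k=1}^n(1-e^{-kx})&\text{no gap for }m\ge1\\
\hline
\end{array}$
\end{table}

{\it Remark 1}. The idea behind Theorem \ref{th:main} is short. Write $f=A+Be^x$, with $A$ and $B$ rational in $x$ and $e^{2x}$. Over $\CC$ nothing is gained. But $2$-adically $e^{2x}$ converges on a larger disc than $e^x$, so that $A$ and $B$ behave like rational functions of $x$. If $B\neq0$, then $f$ inherits the normality of the Pad\'e table of $e^x$, up to a bounded error. If $B=0$, we replace $e^x$ by $e^{2x}$ and start again.

\smallskip
{\it Remark 2}. We do not prove the conjecture of the Chudnovskys in general. Theorem \ref{th:main} proves it for the exponential polynomials in case (a), and proves the same bound for many series that satisfy no linear differential equation. The method needs a small residue field. For instance, it does not cover the exponents of $\QQ(\sqrt5)$.

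\smallskip
{\it Remark 3}. Both exceptional patterns in Theorem \ref{th:parity} occur. The determinants of $\tan x$ vanish for odd $n$, and those of $1/(1-x^2\tan x)$ vanish for even $n\ge2$. Han's period $4$ shows that the theorem does not extend to ordinary generating functions.

\section{Hankel continued fractions and their gaps}\label{sec:cf}
We recall the facts that we need from \cite{Han2016}; see also \cite[Section 2]{Han2020}, where their history is traced back to Magnus and Roblet.

\begin{Theorem}\label{th:H}
A power series $F$ which is not rational has a unique infinite expansion, called its Hankel continued fraction,
\begin{equation*}
F(x)=\cFrac{v_0x^{k_0}}{1+u_1(x)x}-\cFrac{v_1x^{k_0+k_1+2}}{1+u_2(x)x}-\cFrac{v_2x^{k_1+k_2+2}}{1+u_3(x)x}-\cdots
\end{equation*}
with constants $v_j\ne0$, integers $k_j\ge0$ and $\deg u_j\le k_{j-1}$. Moreover, $H_n(F)\ne0$ if and only if $n$ is one of the numbers $s_j=k_0+\dots+k_{j-1}+j$.
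\end{Theorem}

So the lengths of the gaps are the positive $k_j$. The three-term recurrence for the convergents $P_j/Q_j$ gives
\begin{equation}\label{eq:conv}
Q_j(0)=1,\quad \deg Q_j\le s_j,\quad\deg P_j<s_j,\quad \ord(Q_jF-P_j)=2s_j+k_j.
\end{equation}

\begin{Lemma}\label{lem:gap}
Let $f$ be a power series. If \eqref{eq:normal} holds whenever $m\ge n$, then the gaps of $f$ at all positive shifts have length at most $C-1$. If \eqref{eq:normal} always holds, the same is true at shift $0$, except that the initial gap has length $\ord f\le C$.
\end{Lemma}

\begin{proof}
The hypothesis forces $f$ to be irrational. Apply \eqref{eq:conv} to $F=\sum_kc_{h+k}x^k$, where $h$ is the shift. We have $x^h(Q_jF-P_j)=Q_jf-P$ with $\deg P\le h+s_j-1$. If $h+s_j\ge1$, then \eqref{eq:normal} with $(m,n)=(h+s_j-1,s_j)$ gives $k_j\le C-1$, and $m\ge n$ when $h\geq 1$. If $h=j=0$, take $Q=1$ and $P=0$.
\end{proof}

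For given $m,n,C$, inequality \eqref{eq:normal} says that a certain homogeneous linear system has no solution with $Q\neq0$. Hence it is unaffected by an extension of the field of coefficients. It is also unaffected by a substitution $x\mapsto\alpha x$, $\alpha\neq0$. We use both facts freely.

\medskip
{\it A short historical remark}. Outside the Riccati case, the zeros of Hankel determinants have mostly been studied by analysis or by congruences. Arms and Edrei \cite{AE} used total positivity, which applies to $\cos\sqrt x$ and $\sec\sqrt x$ but is not preserved by sums. Aptekarev and Yattselev \cite{AY} obtained strong asymptotics for functions with branch points in general position. For square roots of polynomials, Zannier \cite{Zannier} proved that the gaps are eventually periodic. Reduction modulo $2$ was used for the Thue--Morse sequence in \cite{APWW}, and $p$-adic valuations were recently used by Han for many Mahler products \cite{Han2026}. Han and Yang \cite{HY} relate the determinants at neighboring shifts. To our knowledge, Theorem \ref{th:main} was not known even for rational functions of $e^x$ and $m=n$.

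\section{A $p$-adic model for exponential generating functions}\label{sec:padic}
Let $p$ be a prime. We work over $\CC_p$, with $|p|=1/p$, and put $\rho=p^{-1/(p-1)}$. Legendre's formula reads
\begin{equation*}
|k!|=\rho^{\,k-s(k)},
\end{equation*}
where $s(k)$ is the sum of the digits of $k$ in base $p$. Fix $r>\rho$ in $|\CC_p^\times|$. Then $|k!|r^{-k}\to0$, and we set
\begin{equation*}
c=\max_{k\ge0}|k!|r^{-k}\ge1 .
\end{equation*}
Let $T_r$ be the ring of series $S=\sum S_kx^k$ with $|S_k|r^k\to0$. It is complete for the multiplicative norm $\|S\|=\max|S_k|r^k$. By Weierstrass preparation, each nonzero element is a polynomial times a unit. The \emph{tail} $S_{\ge N}$ is $\sum_{k\ge N}S_kx^k$, and $\|S_{\ge N}\|\to0$.

Let $D=d/dx$. Since $D^k/k!$ has integer matrix entries, $\|D^kS\|\le|k!|r^{-k}\|S\|$. So every power series $\phi$ with coefficients of absolute value at most $1$ defines an operator $\phi(D)$ on $T_r$, compatibly with products. As $D$ lowers degrees,
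\begin{equation}\label{eq:op}
\|(\phi(D)S)_{\ge N}\|\le c\,\|S_{\ge N}\|\qquad(N\ge0).
\end{equation}
If $|\phi(0)|=1$, we may apply this to $1/\phi$, and get
\begin{equation}\label{eq:inv}
\|S\|\le c\,\|\phi(D)S\|.
\end{equation}
The point is that $c$ does not depend on $\phi$.

The classical proof that exponentials form a perfect system removes all terms but one by differentiation (see \cite{Mahler}). The next lemma is a quantitative form of that proof, with series in place of polynomials.

\begin{Lemma}\label{lem:tail}
Let $\lambda_1,\dots,\lambda_d\in\CC_p$ satisfy $|\lambda_i-\lambda_j|=1$ for $i\ne j$. Let $S^{1},\dots,S^{d}\in T_r$, and let $N_1,\dots,N_d\ge0$ be integers, of which $N_1$ is the smallest. If
\begin{equation*}
\ord\sum_{i=1}^dS^{i}e^{\lambda_ix}\ge N_1+\dots+N_d,
\end{equation*}
then $\|S^1\|\le c^3\tau$, where $\tau=\max_i\|S^i_{\ge N_i}\|$. For $d=2$ one may replace $c^3$ by $c^2$.
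\end{Lemma}

\begin{proof}
First let $R\in T_r$, $|\lambda|\le1$ and $k\le N$. The coefficient of $x^k$ in $e^{\lambda x}D^NR$ is
\begin{equation*}
\sum_{j=0}^kR_{N+j}\,\frac{(N+j)!}{j!\,(k-j)!}\,\lambda^{k-j}.
\end{equation*}
The fraction is a multinomial coefficient times $(N+j-k)!$, so its absolute value is at most $c\,r^{N+j-k}$. Therefore
\begin{equation}\label{eq:coef}
\bigl|[x^k]\,e^{\lambda x}D^NR\bigr|\,r^k\le c\,\|R_{\ge N}\|\qquad(k\le N).
\end{equation}

After multiplying by $e^{-\lambda_1x}$ we may assume $\lambda_1=0$. Put
$\phi(D)=\prod_{j\ge2}(D-\lambda_j)^{N_j}$, so that $|\phi(0)|=1$. For $i\ge2$,
\begin{equation*}
\phi(D)(S^ie^{\lambda_ix})=e^{\lambda_ix}D^{N_i}R^i,\qquad
R^i=\prod_{j\ne1,i}(D+\lambda_i-\lambda_j)^{N_j}S^i .
\end{equation*}
By \eqref{eq:op} we have $\|R^i_{\ge N_i}\|\le c\tau$. The operator $\phi(D)$ lowers orders by at most $N_2+\dots+N_d$. Hence
\begin{equation*}
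\phi(D)S^1\equiv-\sum_{i\ge2}e^{\lambda_ix}D^{N_i}R^i\pmod{x^{N_1}}.
\end{equation*}
Since $N_1\le N_i$, \eqref{eq:coef} shows that the part of $\phi(D)S^1$ of degree less than $N_1$ has norm at most $c^2\tau$. The remaining part has norm at most $c\tau$, by \eqref{eq:op}. Now \eqref{eq:inv} gives $\|S^1\|\le c^3\tau$. When $d=2$ we have $R^2=S^2$, which saves one factor $c$.
\end{proof}

\begin{Theorem}\label{th:affine}
Let $f=(A+Be^x)/E$, where $A,B\in T_r$, $B\ne0$, and $E$ is a nonzero polynomial. Choose an integer $M>\deg E$ such that
\begin{equation}\label{eq:M}
c^2\max(\|A_{\ge M}\|,\|B_{\ge M}\|)<\|B\| .
\end{equation}
Then \eqref{eq:normal} holds for all $m\ge n$, with $C=2M-1$.
\end{Theorem}

\begin{proof}
Suppose that $\ord(Qf-P)\ge m+n+2M$. Apply Lemma \ref{lem:tail} to
\begin{equation*}
E(Qf-P)=QB\,e^x+(QA-PE),\qquad N_1=n+M,\quad N_2=m+M .
\end{equation*}
The polynomial $PE$ has degree less than $N_2$, so it does not contribute to the tail. Since $\deg Q\le n\le m$, we obtain
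\begin{equation*}
\|Q\|\,\|B\|\le c^2\,\|Q\|\max(\|A_{\ge M}\|,\|B_{\ge M}\|).
\end{equation*}
This contradicts \eqref{eq:M}.
\end{proof}

We now describe a large field to which these estimates apply. Let $L$ be a finite extension of $\QQ_p$ whose residue field has $p$ elements. Let $\OO$ be its ring of integers and $\varpi$ a uniformizer. A \emph{measure} on $\varpi^j\OO$ is a bounded, finitely additive, $\CC_p$-valued function on the compact open subsets. Its moment generating function is
\begin{equation*}
\hat\mu(x)=\int e^{tx}\,d\mu(t)=\sum_{n\ge0}\Bigl(\int t^n\,d\mu(t)\Bigr)\frac{x^n}{n!}.
\end{equation*}
Convolution of measures corresponds to multiplication of series.

\begin{Definition}
For $j\in\ZZ$, let $\BB_j$ be the ring of finite sums $\sum_kx^k\hat\mu_k(x)$, where the $\mu_k$ are measures on $\varpi^j\OO$. Let $K_j\subset\CC_p((x))$ be its field of fractions. Then $K_j\supset K_{j+1}$, and we put $\FF_L=\bigcup_jK_j$.
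\end{Definition}

The substitution $x\mapsto\varpi x$ carries $K_j$ onto $K_{j+1}$. From now on we take $\rho<r<\rho/|\varpi|$. Since $|n!|\ge\rho^n$, this choice gives
\begin{equation}\label{eq:B1}
\BB_1\subset T_r .
\end{equation}
That $e^x$ has degree $p$ over the functions converging on a larger disc is a familiar fact from Dwork's theory \cite{DGS}. We need it in the following form.

\begin{Lemma}\label{lem:basis}
The series $e^{ax}$, $0\le a<p$, form a basis of $K_0$ over $K_1$.
\end{Lemma}

\begin{proof}
Splitting $\OO$ into the classes $a+\varpi\OO$ gives $\BB_0=\sum_ae^{ax}\BB_1$. So $\sum_ae^{ax}K_1$ is a domain of finite dimension over $K_1$. It is therefore a field, and equals $K_0$. Suppose that $\sum_aS^ae^{ax}=0$ with $S^a\in\BB_1$. By \eqref{eq:B1} and Lemma \ref{lem:tail}, we have $\max\|S^a\|\le c^3\max\|S^a_{\ge N}\|$ for every $N$. So all $S^a$ vanish.
\end{proof}

\begin{Lemma}\label{lem:descent}
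We have $\bigcap_jK_j=\CC_p(x)$.
\end{Lemma}

\begin{proof}
Let $f$ lie in every $K_j$. Write $f=F/G$ with
\begin{equation*}
F=\sum_{k\le d}x^k\hat\nu_k,\qquad G=\sum_{k\le d}x^k\hat\mu_k\ne0,
\end{equation*}
where the measures are on $\OO$. For a ball $\beta=t+\varpi^j\OO$ in $\OO$, let $F_\beta$ and $G_\beta$ be obtained by restricting all the measures to $\beta$. They lie in $e^{tx}\BB_j$. By Lemma \ref{lem:basis} and induction, $K_0$ is the direct sum of the spaces $e^{tx}K_j$, with $t$ running over $\OO/\varpi^j\OO$. Since $f\in K_j$, the equation $F=fG$ splits:
\begin{equation}\label{eq:ball}
F_\beta=fG_\beta\qquad\text{for every ball }\beta .
\end{equation}

As $G\neq0$, there are an index $l$ and a ball $\beta$ with $|\mu_l(\beta)|=\gamma>0$. By additivity and the ultrametric inequality, for every large $j$ some ball $\beta_j=t_j+\varpi^j\OO$ has $|\mu_l(\beta_j)|\ge\gamma$. For each fixed $n\geq1$, the integrals of $(t-t_j)^n$ over $\beta_j$ tend to $0$, because the measures are bounded. Multiplying \eqref{eq:ball} by $e^{-t_jx}$, we find that
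\begin{equation*}
\sum_{k\le d}\mu_k(\beta_j)\,x^kf-\sum_{k\le d}\nu_k(\beta_j)\,x^k\longrightarrow0
\end{equation*}
coefficientwise. Suppose that the series $x^kf$ and $x^k$ $(0\le k\le d)$ were linearly independent. Then so would be their truncations at some finite order, and this would force $\mu_l(\beta_j)\to0$. So they are dependent, and $f$ is rational.
\end{proof}

Consequently, if $f\in\FF_L$ is not rational, there is a largest $j$ with $f\in K_j$. After a substitution $x\mapsto\alpha x$ we may assume
\begin{equation}\label{eq:level}
f\in K_0\setminus K_1 .
\end{equation}

\section{Proofs of Theorems \ref{th:main} and \ref{th:nozero}}\label{sec:proofs}
In this section $p=2$.

\begin{Theorem}\label{th:measure}
Let $L$ be a finite extension of $\QQ_2$ with residue field $\mathbb F_2$. Every element of $\FF_L$ is either a rational function or almost normal.
\end{Theorem}

\begin{proof}
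Assume \eqref{eq:level}. By Lemma \ref{lem:basis} and \eqref{eq:B1}, we have $f=(A+Be^x)/E$ with $A,B,E\in T_r$ and $BE\ne0$. Dividing all three by a unit of $T_r$, we make $E$ a polynomial. Theorem \ref{th:affine} gives \eqref{eq:normal} for $m\ge n$.

The series $1/f$ also satisfies \eqref{eq:level}. If $m<n$ and $P\neq0$, we apply the previous case to $1/f$, using
\begin{equation*}
\ord(Qf-P)=\ord f+\ord(Pf^{-1}-Q).
\end{equation*}
If $P=0$, then $\ord(Qf)\le n+\ord f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
In each case $f$ is defined over a finitely generated subfield $k$ of $\CC$. An embedding of a subfield of $k$ into $\CC_2$ extends to $k$, since $\CC_2$ is algebraically closed and has infinite transcendence degree. By Theorem \ref{th:measure}, it suffices to find an embedding for which $f(\alpha x)\in\FF_L$ for some $\alpha\ne0$.

(a) Let $L$ be the completion of the number field at the prime of norm $2$. The series $e^{\lambda_ix}$ is the moment generating function of the Dirac measure at $\lambda_i\in L$. For the last assertion of (a), take $\QQ(i)$ and the prime $1+i$.

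(b) Let $F(t)$ be a series over $\CC_2$ with bounded coefficients. By Mahler's theorem there is a measure $\mu$ on $\ZZ_2$ with $F(t)=\int(1+t)^y\,d\mu(y)$; see \cite[Chapter 12]{Washington}. Thus
\begin{equation}\label{eq:amice}
F(e^x-1)=\hat\mu(x)\in\FF_{\QQ_2}.
\end{equation}

(c) Choose the embedding so that $j$ lies in a finite extension of $\QQ_2$ and $|j|\ge1$. Let $\mathfrak o$ be the ring of integers of the completed maximal unramified extension of that field. The curve
\begin{equation*}
Y^2+XY=X^3-\frac{36X+1}{j-1728}
\end{equation*}
has invariant $j$ and coefficients in $\mathfrak o$. In terms of the parameter $z=-X/Y$ of its formal group, $X$ and $Y$ lie in $\mathfrak o((z))$, and $[2](z)=2z-z^2+\cdots$ \cite[Chapter IV]{Silverman}. So the formal group has height one. Over $\mathfrak o$, every one-dimensional formal group of height one is isomorphic to the formal multiplicative group \cite[\S4.3]{Lubin}. Hence there is $\theta\in t\,\mathfrak o[[t]]^\times$ such that the formal exponential of the curve is $z=\theta(e^x-1)$, after a rescaling of $x$. Over $\CC_2$ this curve is isomorphic to the one parametrized by $\wp$. It follows that, for a suitable $\alpha\neq0$, the series $\wp(\alpha x)$ and $\wp'(\alpha x)$ are affine combinations of $X$ and $Y$ evaluated at $z=\theta(e^x-1)$. They lie in $\FF_{\QQ_2}$ by \eqref{eq:amice}.
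\end{proof}

For explicit constants we take $r=2^{-1/2}$. Then $c=\max_k2^{s(k)-k/2}=\sqrt2$.

\begin{proof}[Proof of Theorem \ref{th:nozero}]
Put $v=2t+t^2$. By Weierstrass division, $\ZZ_2[[t]]$ is free over $\ZZ_2[[v]]$ with basis $1$, $1+t$. Write $F=A(v)+B(v)(1+t)$. Comparing coefficients of $t$ gives $B(0)\equiv F'(0)\equiv1\pmod2$. Now substitute $t=e^x-1$. Then $v=e^{2x}-1$, and
\begin{equation*}
\|v\|=\max_{k\ge1}2^{-s(k)-k/2}=2^{-3/2}.
\end{equation*}
So $A$ and $B$ lie in $T_r$, we have $\|B\|=1$, and both $A_{\ge1}$ and $B_{\ge1}$ have norm at most $2^{-3/2}$. Condition \eqref{eq:M} holds with $M=1$. Theorem \ref{th:affine} gives $C=1$, and Lemma \ref{lem:gap} finishes the proof.
\end{proof}

For example, let $S=1/(\cos x-\sin x)$ be the generating function of the Springer numbers. We have $e^{2ix}=1+2w$ with $w\in x\ZZ_2[i][[x]]$, so $\tan x=-iw/(1+w)$ has integral coefficients. Moreover,
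\begin{equation*}
Se^{-ix}=1+\frac{(1-i)\tan x}{1-\tan x},\qquad
S^{-1}e^{-ix}=1-\frac{(1+i)\tan x}{1+i\tan x}.
\end{equation*}
Both series have norm $1$, and their tails from degree $2$ on have norm at most $|1+i|\,r^2=2^{-3/2}$. So Theorem \ref{th:affine}, in the variable $ix$, applies to $S$ and to $1/S$ with $M=2$. Hence $S$ satisfies \eqref{eq:normal} with $C=3$. At no shift do three consecutive Hankel determinants of $S$ vanish.

\section{The ordinary generating functions}\label{sec:ogf}
Here we represent the sequence by a complex weight and correct the argument of the weight by a polynomial. This device is known in the theory of non-Hermitian orthogonality; compare \cite{BKT}.

\begin{proof}[Proof of Theorem \ref{th:ogf}]
Let $g(x)=\sum b_kx^k/k!$ be obtained by subtracting from each $R_l$ a Laurent polynomial that makes it bounded at $0$ and $\infty$. The sequence $(a_k-b_k)$ satisfies a linear recurrence with constant coefficients. Let $\chi$ be its characteristic polynomial.

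The poles of $g$ are real. If $e^{i\theta}$ is a pole of some $R_l$, the principal part of $g$ at $\theta+2\pi n$ is a nonzero polynomial in $n$. So $g$ has both positive and negative poles. Since $g$ grows at most polynomially away from its poles, for large $k$ we have
$b_k=-k!\sum_{\xi\ne0}\Res_{x=\xi}g(x)x^{-k-1}$. By Euler's integral for $k!\,x^{-k-1}$, this equals $\int_\RR y^kw(y)\,dy$, where
\begin{equation*}
w(y)=-\sum_{\xi>0}\Res_{x=\xi}g(x)e^{-xy}\quad(y>0),\qquad
w(y)=\sum_{\xi<0}\Res_{x=\xi}g(x)e^{-xy}\quad(y<0).
\end{equation*}
Summing over each progression of poles shows that, on each half-line,
\begin{equation}\label{eq:w}
w(y)=(1-e^{-2\pi|y|})^{-\nu}\sum_\theta q_\theta(y)e^{-\theta|y|}
\end{equation}
with finitely many $\theta>0$ and polynomials $q_\theta$. The pole nearest to $0$ on that side shows that $w$ is not identically zero there. Define the linear form $\ell$ by $\ell(y^k)=a_k$. Then for some $k_0$ and all polynomials $P$,
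\begin{equation}\label{eq:ell}
\ell(y^{k_0}\chi P)=\int_\RR P\,w_1\,dy,\qquad w_1=y^{k_0}\chi w .
\end{equation}

By \eqref{eq:w}, the function $w_1/|w_1|$ is continuous on the circle $\RR\cup\{\infty\}$ except at finitely many points, where it has one-sided limits. Multiplication by $y-y_0$ changes the jump of the argument at $y_0$ by $\pi$, and changes no other finite jump. Multiplication by $y+i$ changes only the jump at $\infty$, again by $\pi$. So for some polynomial $T_1$ all jumps of the argument of $T_1w_1$ are at most $\pi/2$ in absolute value. There is then a continuous unimodular function $\omega$ on the circle whose angle with $T_1w_1$ is at most $\pi/3$. Approximate $\bar\omega$ uniformly by a trigonometric polynomial on the circle, which has the form $T_2(y)/(1+y^2)^d$. With $T=T_1T_2$ we get
\begin{equation}\label{eq:pos}
\operatorname{Re}(Tw_1)>0\quad\text{almost everywhere.}
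\end{equation}

Fix a shift $m$. Suppose that a monic polynomial $Q$ of degree $s$ satisfies $\ell(y^{m+j}Q)=0$ for $0\le j<s+k$. Choose $\epsilon\in\{0,1\}$ with $m+\epsilon$ even. By \eqref{eq:ell} and \eqref{eq:pos},
\begin{equation*}
\ell\bigl(y^mQ\cdot y^{\epsilon+k_0}\chi T\bar Q\bigr)=\int_\RR y^{m+\epsilon}|Q|^2\,Tw_1\,dy\ne0 .
\end{equation*}
Hence $k\le1+k_0+\deg(\chi T)$. In particular $\sum a_kx^k$ is not rational. By \eqref{eq:conv} for the shifted series, we may take $Q=y^{s_j}Q_j(1/y)$ and $k=k_j$. So all gaps obey this bound.
\end{proof}

\section{The zeros for the exponential generating functions}\label{sec:egf}
We prove Theorem \ref{th:parity}. The first Taylor coefficient having a large prime $p$ in its denominator yields a congruence between $H_n$ and a much smaller determinant. (Auxiliary primes are a standard tool for nonvanishing; see \cite{Lai} for a recent use with Hankel determinants.) One nonzero determinant then produces many others.

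We need two results on primes.
\begin{itemize}
\item[(P1)] \cite[Theorem 1.1]{Kouk} For fixed $A,B>0$, uniformly for $N^{1/5}\le H\le N$, $k\le(\log N)^B$ and $(a,k)=1$,
\begin{equation*}
\int_N^{3N}\Bigl|\sum_{\substack{y<p\le y+H\\p\equiv a\ (k)}}\log p-\frac H{\varphi(k)}\Bigr|\,dy\ll \frac{NH}{(\log N)^{A}}.
\end{equation*}
\item[(P2)] \cite{BP} There is $\eta>0$ such that the real $y\in[1,N]$ with $\psi(y+y^{1/4})-\psi(y)<\frac12y^{1/4}$ have measure $O(N^{1-\eta})$. Here $\psi$ is Chebyshev's function.
\end{itemize}
Throughout, $N$ is large, $Y=N^{1/4}$ and $\LL=\log N$. The next lemma is a routine application of the circle method.

\begin{Lemma}\label{lem:goldbach}
All but $O(N/\LL^2)$ even integers $h\in(N,2N]$ are of the form $p-q$, with $p,q$ prime and $Y/2<q\le Y$.
\end{Lemma}

\begin{proof}
Put $M=\LL^{20}$, $\mathbf e(\alpha)=e^{2\pi i\alpha}$, and
\begin{gather*}
S(\alpha)=\sum_{N<p\le3N}\mathbf e(p\alpha)\log p,\qquad T(\alpha)=\sum_{Y/2<q\le Y}\mathbf e(q\alpha)\log q,\\
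I(\alpha)=\sum_{N<n\le3N}\mathbf e(n\alpha),\qquad
S^*(\alpha)=\sum_{k\le M}\ \sum_{a\in(\ZZ/k)^\times}\frac{\mu(k)}{\varphi(k)}I\Bigl(\alpha-\frac ak\Bigr).
\end{gather*}
The major arcs are the disjoint intervals $|\alpha-a/k|\le M/Y$ with $k\le M$. Outside its own arc, each term of $S^*$ has squared $L^2$-norm $O(Y)$. So on the minor arcs $\int|S-S^*|^2\ll N\LL$, while $T\ll Y\LL^{-6}$ by Vinogradov's estimate \cite[\S25]{Davenport}. On the major arcs we use $T\ll Y$ and Gallagher's inequality \cite{Gallagher}
\begin{equation*}
\int_{|\beta|\le1/(2H)}\Bigl|\sum b_n\mathbf e(n\beta)\Bigr|^2d\beta\ll H^{-2}\int\Bigl|\sum_{y<n\le y+H}b_n\Bigr|^2dy,
\end{equation*}
with $H=Y/(2M)$. Together with (P1) it gives $\int|S-S^*|^2\ll N\LL^{-11}$ there. Altogether
$\int_0^1|S-S^*|^2|T|^2\ll NY^2\LL^{-11}$.

By Parseval's identity, the $h$-th Fourier coefficients of $S\bar T$ and $S^*\bar T$ differ by at most $Y/10$, with $O(N\LL^{-11})$ exceptions. By the Siegel--Walfisz theorem, for $h\in(N,2N]$ the second coefficient is
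\begin{equation*}
\frac Y2\sum_{k\le M}\frac{\mu(k)^2c_k(h)}{\varphi(k)^2}+o(Y),
\end{equation*}
where $c_k(h)$ is Ramanujan's sum. Since $|c_k(h)|\le(k,h)$, the terms with $k>M$, summed in absolute value over $h\le2N$, contribute $O(NM^{-1/2})$. The complete series is the usual singular series, which exceeds $1$ for even $h$. So the coefficient of $S\bar T$ is positive for all but $O(N/\LL^2)$ even $h$.
\end{proof}

By rescaling we take $\lambda=1$. Write $f=R(x,e^x)$ with $R=U/V$ and $U,V\in\CC[x,u]$. The polynomial $W=u(V\partial_uU-U\partial_uV)$ is nonzero, since $f$ is not rational. As $e^x$ is transcendental, we may define
\begin{equation*}
\nu=\ord V(x,e^x),\qquad \kappa=\ord W(x,e^x),\qquad\sigma=\kappa-2\nu+1 .
\end{equation*}
By Theorem \ref{th:H}, infinitely many $H_n(f)$ are nonzero. So Theorem \ref{th:parity} reduces to the following assertion.
\begin{equation}\label{eq:goal}
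\begin{minipage}{0.82\textwidth}
If $H_{r_0}(f)\ne0$ for some $r_0>\kappa$, then $H_n(f)=0$ for only $O(N^{1-\delta})$ integers $n\le N$ with $n\equiv r_0\pmod2$.
\end{minipage}
\end{equation}

We may assume that $U$ and $V$ have coefficients in a number field $k$. Indeed, consider the $\QQ$-algebra generated by their coefficients, by $1/H_{r_0}(f)$, and by the inverses of the first nonzero coefficients of $V(x,e^x)$ and $W(x,e^x)$. It contains all coefficients of $f$, and it has a homomorphism to $\overline\QQ$. This homomorphism preserves $\nu$, $\kappa$ and the condition $H_{r_0}\neq0$, and it can only enlarge the set of zeros. Clearing denominators, we take the coefficients of $U$ and $V$ to be algebraic integers. Let $Z=\{n:H_n(f)\ne0\}$.

\begin{Lemma}\label{lem:reflect}
Let $p$ be a large prime and $\pp$ a prime of $k$ above $p$. If $\kappa<r\le n$ and $n+r=p+\sigma$, then $H_r(f)$ is $\pp$-integral, and
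\begin{equation*}
p^{\,n-r}H_n(f)\equiv\epsilon\,H_r(f)\pmod\pp
\end{equation*}
for some $\pp$-adic unit $\epsilon$.
\end{Lemma}

\begin{proof}
Let $\mathfrak o$ be the local ring at $\pp$ and $E=\sum_{j<p}x^j/j!$. For large $p$, the series $V(x,E)$ and $W(x,E)$ are $x^\nu$ and $x^\kappa$ times units of $\mathfrak o[[x]]$. So $R(x,E)\in\mathfrak o[[x]]$, and $\partial_uR(x,E)$ is $x^{\sigma-1}$ times a unit. Modulo $x^{2p}$, the difference $e^x-E$ is $x^p/p$ times a unit. The remainder in the first-order Taylor expansion of $R$ at $u=E$ is $(e^x-E)^2$ times a power series, divided by $V(x,E)^2V(x,e^x)$. Therefore
\begin{equation*}
f\equiv R(x,E)+p^{-1}x^{p+\sigma-1}G(x)\pmod{x^{2p-3\nu}},\qquad G\in\mathfrak o[[x]]^\times .
\end{equation*}
The condition $r>\kappa$ gives $2n-2<2p-3\nu$, so this describes all the entries $c_{i+j}$ of $H_n(f)$. They are integral for $i+j<n+r-1$. The number $pc_{n+r-1}$ is a unit, and all $pc_{i+j}$ are integral.

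Multiply the rows $i\ge r$ by $p$ and reduce modulo $\pp$. These rows now vanish in the columns $j<r$. In the columns $j\ge r$ they form a block with zeros above the antidiagonal and units on it. The upper left block is the matrix of $H_r(f)$.
\end{proof}

\begin{Lemma}\label{lem:count}
At most $O(N^{3/4}\LL)$ integers $n\in(N,2N]\setminus Z$ are of the form $p+\sigma-r$, with $p$ prime, $r\in Z$ and $\kappa<r\le2Y$.
\end{Lemma}

\begin{proof}
Write $V(x,e^x)=\sum v_jx^j/j!$, and similarly for $U$. These coefficients are algebraic integers whose conjugates grow at most exponentially in $j$. Expand the quotient as a geometric series. The factorials in the denominator of each term of $c_j$ have arguments with sum at most $(\nu+1)(j+1)$. Hence
\begin{equation*}
v_\nu^{\,j+1}\bigl((\nu+1)(j+1)\bigr)!\;c_j
\end{equation*}
is an algebraic integer with conjugates of size $\exp(O(j\log(j+2)))$. So, for $r\in Z$, some multiple of $H_r(f)$ by an algebraic integer is a nonzero algebraic integer of norm $\exp(O(r^2\log(r+2)))$. It follows that only $O(Y^3\LL)$ pairs $(r,p)$, with $r\in Z$ and $r\le2Y$, satisfy $H_r(f)\equiv0$ modulo a prime above $p$. By Lemma \ref{lem:reflect}, each $n$ in the statement gives such a pair, and the pair determines $n$.
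\end{proof}

\begin{proof}[Proof of Theorem \ref{th:parity}]
We prove \eqref{eq:goal} in three steps.

(1) By Lemma \ref{lem:reflect}, we have $q+\sigma-r_0\in Z$ for all large primes $q$.

(2) By Lemma \ref{lem:goldbach}, all but $O(N/\LL^2)$ integers $n\in(N,2N]$ with $n\equiv r_0\pmod 2$ can be written as
\begin{equation*}
n=p-q+r_0=p+\sigma-(q+\sigma-r_0),\qquad Y/2<q\le Y .
\end{equation*}
By (1), Lemma \ref{lem:count} and dyadic summation, $Z$ misses only $O(N/\LL^2)$ integers $n\le N$ of the parity of $r_0$.

(3) Suppose that $Z$ misses only $O(N/\LL^2)$ integers $n\le N$ of parity $a$. Let $n\in(N,2N]$ have parity $a+\sigma+1$. By (P2), with $O(N^{1-\eta})$ exceptions, the interval $(n-\sigma,n-\sigma+2Y]$ contains at least $Y/(10\LL)$ primes $p$. The corresponding numbers $r=p+\sigma-n$ lie in $(0,2Y]$ and have parity $a$. Only $O(Y/\LL^2)$ of them are outside $Z$ or at most $\kappa$. So Lemma \ref{lem:count} applies. Hence $Z$ misses only $O(N^{1-\delta})$ integers $n\le N$ of parity $a+\sigma+1$, where $\delta=\min(\eta,1/5)$.

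Starting from (2) and applying (3) twice, we return to the parity of $r_0$. This proves \eqref{eq:goal}.
\end{proof}

\section{The other primes}\label{sec:other}
For a general prime $p$, Lemma \ref{lem:basis} gives an extension of degree $p$. This is suited to linear forms in $p$ or $p-1$ series.

\begin{Theorem}\label{th:HP}
Let $L$ be a finite extension of $\QQ_p$ with residue field $\mathbb F_p$, let $f\in\FF_L$ be irrational, and let $d=p$ or $d=p-1$. There is a constant $C$ such that
\begin{equation}\label{eq:HP}
\ord\bigl(P_0+P_1f+\dots+P_{d-1}f^{d-1}\bigr)\le dn+C
\end{equation}
for all polynomials $P_i$ of degree at most $n$, not all zero.
\end{Theorem}

\begin{proof}
Assume \eqref{eq:level}. As $[K_0:K_1]=p$ is prime, $f$ generates $K_0$ over $K_1$. So $1,f,\dots,f^{d-1}$ span a $K_1$-space $\mathcal V$ of dimension $d$. Let $\mathcal V_0$ be the span of the $e^{ax}$, $0\le a<d$. There is $w\in K_0^\times$ with $w\mathcal V=\mathcal V_0$. For $d=p$ take $w=1$. For $d=p-1$ both spaces are hyperplanes, and $w$ exists because the $K_1$-linear forms on $K_0$ form a $K_0$-space of dimension one.

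Absorbing a common denominator into $w$, we get
\begin{equation*}
wf^i=\sum_{a<d}A^{ia}e^{ax},\qquad A^{ia}\in T_r,\quad\det(A^{ia})\ne0 .
\end{equation*}
Put $S^a=\sum_iP_iA^{ia}$. By Cramer's rule and the multiplicativity of the norm, there is $\gamma>0$, independent of the $P_i$, with $\max\|S^a\|\ge\gamma\max\|P_i\|$. Choose $M$ with $c^3\|A^{ia}_{\ge M}\|<\gamma$ for all $i,a$. Then
$c^3\max\|S^a_{\ge n+M}\|<\max\|S^a\|$. By Lemma \ref{lem:tail}, the series $w\sum P_if^i=\sum S^ae^{ax}$ has order less than $d(n+M)$.
\end{proof}

The coefficient $d$ in \eqref{eq:HP} is optimal, since there are $d(n+1)$ free coefficients. Embedding the field of definition into $\CC_p$, as in Section \ref{sec:proofs}, gives two consequences.

First, for every irrational $f\in\CC(x,e^x)$, the bound \eqref{eq:HP} holds whenever $d$ or $d+1$ is prime. In particular it holds for all $d\le7$.

Second, take $p=3$ and $d=2$. If the $\lambda_i$ lie in a number field having a prime ideal of norm $3$, then every irrational power series in $\CC(x,e^{\lambda_1x},\dots,e^{\lambda_sx})$ has bounded gaps at each fixed shift. An example is the reciprocal of $\sum x^{3n}/(3n)!$, which generates the cubic analog of the secant numbers.

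\end{document}
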